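# List decoding on the sphere: fundamental limits and examples

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers how to place $M$ points on a unit sphere, of any dimension, so that no $L$ of them fit in a small ball. As $M$ grows, the best squared radius decreases to $1-1/L$. Alon, Bukh and Polyanskiy showed that the gap to this limit is $\Omega(M^{-1})$ and $O(M^{-2L/(L^2-L+2)})$, which leaves its order open for every $L\ge3$. We determine it exactly. Once $M$ exceeds a fixed polynomial in $L$, the best squared radius is $(1-1/L)M/(M-1)$, and only the regular simplex attains it. We also show that in large dimension $d$ the limiting radius allows exactly $2d$ points, and only the cross-polytope has that many. These results extend two classical bounds of Rankin to lists. The proofs use an averaging step that resembles symmetrization by merging, a technique of Tang, Wang, Polyanskiy and Wornell for defect-tolerant designs. Merging can damage a spherical code, but we show that the damage is of second order, while asymmetry is penalized at first order.

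**Index Terms:** list decoding, spherical codes, multiple packing, symmetrization, worst-case errors

## I. Introduction

Classical coding theory gives a complete account of spherical codes with very large minimum distance. The vertices of a regular simplex are as far apart as $M$ unit vectors can be, and no more than $2d$ vectors in $\mathbb R^d$ have pairwise angles of at least $90^\circ$ [2]. The first fact follows by averaging over pairs in the inequality

$$\|x_1+\cdots+x_M\|^2\ge0. \tag{1}$$

The argument works because squared distance is a linear function of the inner product.

A decoder that may output a list is confused only when several codewords crowd into one ball. The radius of the smallest such ball is not linear in the inner products. Averaging then gives an inequality in the wrong direction, and irregular configurations can beat the simplex. The aim of this paper is to show that this happens only for small codes.

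### A. List decoding under a power constraint

The model comes from the following communication problem.

1. The designer chooses $M$ signals of unit energy.
2. The sender transmits one of them.
3. An adversary, who knows the signal, adds noise of norm less than $r$.
4. The receiver outputs at most $L-1$ signals, which must include the one sent.

This is possible precisely when no open ball of radius $r$ contains $L$ signals. For $r^2<1-1/L$ the number of signals can be exponential in the dimension. For $r^2>1-1/L$ it is bounded independently of the dimension [3], [5], [8]. We are interested in the second regime and in the boundary between the two.

### B. Relation to prior work

The case $L=2$ was solved by Rankin [2]. Multiple packings of the sphere were studied by Blachman and Few [3], by Blinovsky [5], and by Zhang and Vatedka [8]. Blinovsky [4] treated the analogous problem for binary codes.

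The closest work is that of Alon, Bukh and Polyanskiy [6]. For spherical codes they proved that the optimal radius exceeds its limit by $\Omega(M^{-1})$ and $O(M^{-2L/(L^2-L+2)})$. The upper exponent is $3/4$ for $L=3$ and tends to zero as $L$ grows. We know of no later improvement. For binary codes they obtained $\Theta(M^{-1})$ for even $L$, but $\Theta(M^{-2/3})$ for $L=3$, so symmetric codes can be far from optimal. Resch, Yuan and Zhang [7] obtained the order $M^{-1}$ over larger finite alphabets.

Our averaging step resembles the converse of Tang, Wang, Polyanskiy and Wornell [1] for defect-correcting bipartite graphs. They merge all relabelings of an arbitrary design into a permutation-invariant *subset design*. In their problem this loses nothing, so the best subset design is optimal. The same operation applies to codes, but can reduce their radius. From the binary argument of [6] we take the plan of first showing that biased subcodes are small and then averaging over typical tuples.

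### C. Problem formulation

Given $M$ and $L$, we seek unit vectors $x_1,\dots,x_M$ that maximize the least radius of a ball containing $L$ of them. We solve two cases:

1. the dimension is unrestricted and $M$ is large;
2. the dimension $d$ is large, the squared radius is at least $1-1/L$, and $M$ is to be maximized.

Section II states the results, and Section III gives examples and introduces merging. Section IV bounds the correlations in a good code. Section V proves the main theorems, and Section VI discusses them. Two auxiliary lemmas are proved in the Appendix.

We write $[M]=\{1,\dots,M\}$, $\mathbf 1$ for the all-ones vector, and $X_+=\max(X,0)$. Throughout, $L\ge2$ and

$$M_0=(3L)^{75}.$$

## II. Problem setup and main results

### A. Multiple packing model

**Definition 1.** A *code* $C$ of size $M$ is a family $x_1,\dots,x_M$ of unit vectors in a real Euclidean space. We put $g_{ij}=\langle x_i,x_j\rangle$. For nonempty $S\subseteq[M]$, let $\operatorname{rad}(S)$ be the least radius of a closed ball containing every $x_i$ with $i\in S$. The *$L$-radius* of the code is

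$$r_L(C)=\min_{|T|=L}\operatorname{rad}(T).$$

The code is *admissible* if $r_L(C)^2\ge1-1/L$.

It is convenient to work with the *height* of a set,

$$t(S)=\min_\omega\Big\|\sum_{i\in S}\omega_ix_i\Big\|,$$

where $\omega$ ranges over probability vectors on $S$. The following properties are standard.

**Proposition 1** (Properties of the height).

1. If $u$ is a unit vector and $\langle x_i,u\rangle\ge s$ for all $i\in S$, then $t(S)\ge s$.
2. If $t(S)>0$, some unit vector $u$ satisfies $\langle x_i,u\rangle\ge t(S)$ for all $i\in S$.
3. $\operatorname{rad}(S)^2=1-t(S)^2$.

*Proof.* Claim 1 follows by projecting on $u$. Let $c=\sum\omega_ix_i$ be the point of the convex hull nearest to the origin. Then $\langle x_i,c\rangle\ge\|c\|^2$ for all $i\in S$. This gives Claim 2 and the bound $\|x_i-c\|^2\le1-\|c\|^2$. Conversely, every center $y$ satisfies

$$\sum_i\omega_i\|x_i-y\|^2=1-\|c\|^2+\|c-y\|^2\ge1-\|c\|^2. \qquad\blacksquare$$

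Thus a code is admissible exactly when $t(T)^2\le1/L$ for all $L$-sets $T$. The smallest spherical cap containing a set of positive height has angular radius $\arccos t$, so our results also apply to packings of caps.

### B. Preview of main results

The result for unrestricted dimension is the following.

**Theorem 2.** *If $M\ge M_0$, every code $C$ of size $M$ satisfies*

$$r_L(C)^2\le\Big(1-\frac1L\Big)\frac{M}{M-1}. \tag{2}$$

*Equality holds if and only if $C$ is a regular simplex, that is, $g_{ij}=-1/(M-1)$ for all $i\ne j$.*

In particular, the gap studied in [6] is $\Theta(M^{-1})$ for every $L$. Solving (2) for $M$ gives the largest code size, which turns out not to depend on $L$.

**Corollary 3.** *For $0<\varepsilon\le1/M_0$, the largest code with $r_L(C)^2\ge(1-1/L)(1+\varepsilon)$ has exactly $\lfloor1/\varepsilon\rfloor+1$ codewords.*

The previous upper bound was $O(\varepsilon^{-(L^2-L+2)/(2L)})$ [6]. At $\varepsilon=0$ the dimension matters, and we have the following.

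**Theorem 4.** *If $2d\ge M_0$, an admissible code in $\mathbb R^d$ has at most $2d$ codewords. It has exactly $2d$ if and only if it is a cross-polytope $\{\pm e_1,\dots,\pm e_d\}$ for an orthonormal basis $e_1,\dots,e_d$.*

Both theorems are proved in Section V.

## III. Examples of good codes

### A. Two elementary codes

If all inner products between distinct codewords equal $g$, then $\|\sum\omega_ix_i\|^2=g+(1-g)\sum\omega_i^2$. The uniform $\omega$ minimizes this, so

$$r_L(C)^2=(1-1/L)(1-g). \tag{3}$$

The *regular simplex* has $g=-1/(M-1)$ and therefore attains (2). Its $L$-sets have $t(T)^2=(M-L)/(L(M-1))$.

The *cross-polytope* has $g_{ij}\le0$ for all $i\ne j$. The uniform $\omega$ gives $t(T)^2\le1/L$, so this code is admissible.

### B. Small codes that beat the simplex

Theorem 2 needs a lower bound on $M$. Take $L\ge3$ and $M=2L-1$, and consider the regular $M$-gon on the unit circle. An arc containing $L$ vertices has length at least $2\pi(L-1)/(2L-1)$. Hence every $L$-set satisfies

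$$t(T)^2\le\sin^2\frac{\pi}{4L-2}<\frac1{2L}.$$

The simplex of the same size has $t(T)^2=1/(2L)$, so the polygon is strictly better.

### C. Merging and subset designs

The next operation is the Euclidean version of the merging in [1].

**Definition 2** (Merging). The *merge* of $n$ codes $(x_i^{(1)})_{i\in[M]},\dots,(x_i^{(n)})_{i\in[M]}$ has the codewords $n^{-1/2}(x_i^{(1)},\dots,x_i^{(n)})$. Its Gram matrix is the average of their Gram matrices.

**Proposition 5** (Symmetrization). *Let $\bar C$ be the merge of all $M!$ relabelings of a code $C$. Every inner product between distinct codewords of $\bar C$ equals the mean $\bar g$ of the $g_{ij}$, $i\ne j$. Moreover $\bar g\ge-1/(M-1)$, so $\bar C$ satisfies (2).*

*Proof.* A random relabeling sends a given pair to a uniformly random pair. The bound on $\bar g$ is (1), and (3) gives the last claim. $\blacksquare$

The best permutation-invariant code is thus the simplex. It is itself a subset design in the sense of [1]. Indeed, for $1\le s<M$, take one coordinate for each $s$-subset $A\subset[M]$ and give codeword $i$ the entry $\mathbb 1\{i\in A\}-s/M$. After normalization these vectors have equal inner products and sum to zero.

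If merging never reduced the radius, Proposition 5 would prove (2). The polygon shows that it can, because its symmetrization is the simplex. We therefore need to compare $C$ and $\bar C$ more closely.

## IV. Bounds on correlations

In this section we show that an admissible code has few strongly negative inner products and, if it is large, no strongly positive ones.

### A. Greedy selection

The first tool finds $L$ vectors of large height in a well-spread family. Its proof, in Appendix A, is a greedy selection in the spirit of restricted invertibility [9].

**Lemma 6.** *Let $(w_j)_{j\in S}$ be a finite family of vectors and let $J$ be uniform on $S$. Suppose that $\sigma>0$ and*

$$\mathbb E\,w_J=0,\qquad\mathbb E\langle w_J,v\rangle^2\le\sigma\|v\|^2\ \text{ for all }v,\qquad\mathbb E\|w_J\|^2\ge\alpha>(L-1)\sigma.$$

*Then there is an $L$-set $T\subseteq S$ such that every probability vector $\omega$ on $T$ satisfies*

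$$\Big\|\sum_{j\in T}\omega_jw_j\Big\|^2\ge\frac{\alpha-(L-1)\sigma}{L}.$$

### B. Caps contain few codewords

**Proposition 7.** *In an admissible code, for every unit vector $u$ and every $s\in(0,1]$,*

$$\#\{i:\langle x_i,u\rangle\ge s\}\le Ls^{-14}.$$

*Proof.* The idea is to choose a cap with the best trade-off between population and height. Its codewords must be well spread, so Lemma 6 applies to them.

Choose a nonempty $S\subseteq[M]$ maximizing $|S|\,t(S)^{14}$. It suffices to prove that $|S|<L$. Indeed, if the set $S'$ in the statement is nonempty, then

$$|S'|s^{14}\le|S'|\,t(S')^{14}\le|S|\,t(S)^{14}\le|S|.$$

Suppose that $|S|\ge L$, and put $b=t(S)^2$. Singletons have height $1$, so $b>0$. The height can only increase on passing to a subset, so admissibility gives $b\le1/L$. Let $e$ be a unit vector with $\langle x_j,e\rangle\ge\sqrt b$ for all $j\in S$, and let $J$ be uniform on $S$. By maximality, a subset of $S$ with squared height at least $b'$ has relative size at most $(b/b')^7$.

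For $y\ge b$, the subset on which $\langle x_j,e\rangle\ge\sqrt y$ has squared height at least $y$. Therefore

$$\mathbb E\langle x_J,e\rangle^2\le b+\int_b^\infty(b/y)^7\,dy=\frac{7b}6. \tag{4}$$

Now let $v\perp e$ be a unit vector and let $y>0$. The subset on which $\langle x_j,v\rangle\ge\sqrt y$ has squared height at least $b+y$, as one sees from the direction $\sqrt b\,e+\sqrt y\,v$. The same is true with $-v$ in place of $v$. Therefore

$$\mathbb E\langle x_J,v\rangle^2\le2\int_0^\infty\Big(\frac b{b+y}\Big)^7dy=\frac b3. \tag{5}$$

Let $V$ be the span of $e$ and $\mathbb E\,x_J$, and let $w_j$ be the projection of $x_j$ on $V^\perp$. Then $\mathbb E\,w_J=0$. Since $V$ is spanned by $e$ and at most one unit vector orthogonal to $e$, the bounds (4) and (5) give the moment hypotheses of Lemma 6 with

$$\sigma=\frac b3,\qquad\alpha=1-\frac{7b}6-\frac b3.$$

The remaining hypothesis holds because $b\le1/L\le1/2$:

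$$\alpha-(L-1)\sigma=1-\frac{7b}6-\frac{Lb}3\ge1-\frac7{12}-\frac13>0.$$

Let $T$ be the set provided by the lemma. Any convex combination of the $x_j$, $j\in T$, has component at least $\sqrt b$ along $e$. Its projection on $V^\perp$ is bounded below by the lemma. Hence

$$t(T)^2\ge b+\frac1L-\frac{7b}{6L}-\frac b3\ge\frac1L+\frac b{12},$$

which contradicts admissibility. $\blacksquare$

### C. Positive correlations are small

**Proposition 8.** *In an admissible code of size $M\ge M_0$, we have $g_{ij}\le1/(200L^3)$ for all $i\ne j$.*

*Proof.* Put $\beta=1/(200L^3)$ and $\eta=\beta/L^2$, and suppose that $g_{12}>\beta$. Starting from $\{1,2\}$, add indices one at a time so that each new codeword has inner product greater than $-\eta$ with all earlier ones.

By Proposition 7 with $u=-x_i$, each chosen index $i$ excludes at most $L\eta^{-14}$ others. Since

$$L(L\eta^{-14}+1)\le2\cdot200^{14}L^{72}<M_0,$$

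we can continue until we have an $L$-set $T$.

For any probability vector $\omega$ on $T$,

$$\Big\|\sum_{i\in T}\omega_ix_i\Big\|^2\ge\sum_{i\in T}\omega_i^2+2\beta\omega_1\omega_2-\eta\ge\frac{1+\beta}2(\omega_1+\omega_2)^2+\sum_{i\in T\setminus\{1,2\}}\omega_i^2-\eta.$$

By the Cauchy–Schwarz inequality and $2/(1+\beta)\le2-\beta$, this is at least

$$\frac1{2/(1+\beta)+L-2}-\eta\ge\frac1{L-\beta}-\frac\beta{L^2}>\frac1L.$$

This contradicts admissibility. $\blacksquare$

## V. Fundamental limit for large $M$

We now compare a code with a permutation-invariant one. Looking at a fixed $L$-set in a random relabeling is the same as looking at a random $L$-set in the original code. Symmetrization controls the mean of the first-order change in height over this random set. We will see that, unless the change is identically zero, its fluctuations outweigh the second-order terms.

### A. An auxiliary result on pair sums

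**Lemma 9.** *Let $M\ge L+2$, and let real numbers $a_{ij}$ be given on the unordered pairs of $[M]$. Let $A$ be the mean of $|a_{ij}|$ over all pairs. For a uniformly random $L$-set $T$, put $X(T)=\sum_{\{i,j\}\subseteq T}a_{ij}$. Then*

$$A\le13\,\mathbb E|X(T)|.$$

This is a quantitative form of the invertibility of the inclusion matrix between pairs and $L$-sets [10]. See Appendix B for the proof.

### B. Rigidity of symmetrization

The following proposition is the main step for both theorems. Put

$$W=\frac1{100L^3}.$$

**Proposition 10** (Rigidity). *Let $M\ge M_0$, $0\le\gamma\le1/(M-1)$ and $\kappa=1-(L-1)\gamma$. Suppose that a code of size $M$ satisfies*

$$t(T)^2\le\kappa/L\quad\text{for every $L$-set }T. \tag{6}$$

*For $i\neq j$ put $\delta_{ij}=g_{ij}+\gamma$. Call the pair light if $|\delta_{ij}|\le W$, and heavy otherwise. Then:*

1. *Every heavy pair has $\delta_{ij}<0$.*
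2. *If*
$$\sum_{\rm light}\delta_{ij}\ge-W\sum_{\rm light}|\delta_{ij}|, \tag{7}$$
*then $\delta_{ij}=0$ for every light pair.*

By (3), condition (6) says that the code is at least as good as the permutation-invariant code with inner product $-\gamma$.

*Proof. Claim 1.* The code is admissible because $\kappa\le1$. Proposition 8 gives $g_{ij}\le W/2$, and $\gamma\le W/2$ because $M\ge M_0$. Hence $\delta_{ij}\le W$ for all pairs, which proves the claim.

It follows that heavy pairs have $g_{ij}<-W$. By Proposition 7, each index lies in at most $D=LW^{-14}$ heavy pairs. We record that

$$\frac{L^4D}M\le\frac{100^{14}L^{47}}{(3L)^{75}}\le\frac1{100}. \tag{8}$$

*Claim 2.* Let $a_{ij}=\delta_{ij}$ on light pairs and $a_{ij}=0$ on heavy pairs. Define $A$ and $X(T)$ as in Lemma 9, and put $Y(T)=\sum_{\{i,j\}\subseteq T}|a_{ij}|$. For a uniformly random $T$, averaging and (7) give

$$\mathbb E\,Y=\binom L2A,\qquad\mathbb E\,X\ge-\binom L2WA. \tag{9}$$

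We bound $X_+$ separately for two kinds of sets.

*Sets with no heavy pair.* The Gram matrix of such a set is $G=G_0+\Delta$, where

$$G_0=(1+\gamma)I-\gamma\mathbf 1\mathbf 1^\top$$

and $\Delta$ has zero diagonal and off-diagonal entries $\delta_{ij}$. We have $G_0\mathbf 1=\kappa\mathbf 1$, and the least eigenvalue of $G_0$ is $\kappa\ge3/4$. Also $\|\Delta\|\le LW\le1/4$. Hence $G\succeq I/2$.

The identity

$$G^{-1}=G_0^{-1}-G_0^{-1}\Delta G_0^{-1}+G_0^{-1}\Delta G^{-1}\Delta G_0^{-1}$$

yields

$$\mathbf 1^\top G^{-1}\mathbf 1=\frac L\kappa-\frac{2X(T)-(\Delta\mathbf 1)^\top G^{-1}(\Delta\mathbf 1)}{\kappa^2}. \tag{10}$$

For any probability vector $\omega$, Cauchy–Schwarz gives $(\omega^\top G\omega)(\mathbf 1^\top G^{-1}\mathbf 1)\ge1$. Taking the $\omega$ that attains $t(T)$ and using (6), we find $\mathbf 1^\top G^{-1}\mathbf 1\ge L/\kappa$. By (10),

$$2X(T)\le2\|\Delta\mathbf 1\|_2^2\le2\|\Delta\mathbf 1\|_\infty\|\Delta\mathbf 1\|_1\le2\cdot LW\cdot2Y(T).$$

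Thus

$$X(T)_+\le2LW\,Y(T). \tag{11}$$

*Sets with a heavy pair.* Here we use only $X_+\le Y$. Fix a light pair and condition on $T$ containing it. The other $L-2$ indices form a uniform sample without replacement. There are fewer than $L^2/2$ further pairs in $T$, and each is heavy with probability at most $D/(M-3)\le2D/M$. Summing over the light pairs with weights $|a_{ij}|$ gives

$$\mathbb E\big[Y\,\mathbb 1\{T\text{ contains a heavy pair}\}\big]\le\frac{L^2D}M\,\mathbb E\,Y. \tag{12}$$

*Conclusion.* Combining (9), (11) and (12), and then using (8), we obtain

$$\mathbb E|X|=2\,\mathbb E\,X_+-\mathbb E\,X\le\Big(4LW+\frac{2L^2D}M+W\Big)\frac{L^2}2A\le\Big(3L^3W+\frac{L^4D}M\Big)A\le\frac A{25}.$$

Lemma 9 now gives $A\le13A/25$, so $A=0$. $\blacksquare$

### C. Proof of Theorem 2 and Corollary 3

*Achievability.* The simplex attains (2), by (3).

*Converse.* Suppose that $r_L(C)^2\ge(1-1/L)M/(M-1)$. We show that $C$ is the simplex. By Proposition 1, the assumption is exactly (6) with $\gamma=1/(M-1)$.

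Proposition 5 gives $\bar g+\gamma\ge0$, that is,

$$\sum_{i\ne j}\delta_{ij}\ge0. \tag{13}$$

Heavy pairs contribute negative terms, so the light pairs have a nonnegative sum and (7) holds. By Proposition 10, all light terms vanish. A heavy pair would now make the sum in (13) negative, so there is none. Thus $g_{ij}=-1/(M-1)$ for all $i\ne j$. $\blacksquare$

For Corollary 3, put $M^*=\lfloor1/\varepsilon\rfloor+1\ge M_0$. The simplex of size $M^*$ qualifies because $1/(M^*-1)\ge\varepsilon$. Any size $M>M^*$ has $1/(M-1)<\varepsilon$ and is excluded by (2). $\blacksquare$

**Remark 1.** Theorem 2 also holds for points in the unit ball. Give each $x_i$ its own extra coordinate, equal to $\sqrt{1-\|x_i\|^2}$. This produces a code whose $L$-radius is no smaller, since orthogonal projection does not increase distances. If the new code is a simplex, its codewords sum to zero, so all the extra coordinates vanish.

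### D. Proof of Theorem 4

*Achievability.* The cross-polytope is admissible by Section III-A.

*Converse.* Let $C$ be an admissible code in $\mathbb R^d$ of size $M\ge2d\ge M_0$. Condition (6) holds with $\gamma=0$, so that $\delta_{ij}=g_{ij}$. All sums below are over ordered pairs of distinct indices. Put

$$H=\sum_{\rm heavy}|g_{ij}|,\qquad\Lambda=\sum_{\rm light}|g_{ij}|.$$

The Gram matrix $G$ of the whole code has trace $M$ and rank at most $d$. Hence $\operatorname{tr}G^2\ge M^2/d\ge2M$, and

$$M\le\frac{M^2}d-M\le\sum_{i\ne j}g_{ij}^2\le H+W\Lambda. \tag{14}$$

Heavy pairs are negative, so (1) reads

$$M-H+\sum_{\rm light}g_{ij}\ge0. \tag{15}$$

Together, (14) and (15) give

$$\sum_{\rm light}g_{ij}\ge H-M\ge-W\Lambda,$$

which is (7). By Proposition 10, $\Lambda=0$.

Now (15) gives $H\le M$, so every inequality in (14) is an equality. The first gives $M=2d$. The last gives $g_{ij}=-1$ on every heavy pair, and we also have $H=M$.

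A codeword cannot have two antipodes in the code, since these would have inner product $1$, contrary to Proposition 8. The $M$ ordered heavy pairs therefore split the code into $d$ antipodal pairs. All other inner products are zero, so $C$ is a cross-polytope. $\blacksquare$

## VI. Discussion

### A. Implications for signal design

For the adversarial channel of Section I-A, Corollary 3 gives the exact number of messages just above the threshold $r^2=1-1/L$. A longer list raises this threshold. It does not change the number of messages available at a given small relative distance above it.

There is also a consequence for random noise, through the link between radii and error exponents studied in [8]. Fix a code in $\mathbb R^d$ with equiprobable messages, and add Gaussian noise of variance $\tau^2$ per coordinate. The least error probability $P_e$ with lists of size $L-1$ satisfies

$$\lim_{\tau\to0}\,(-2\tau^2\ln P_e)=r_L(C)^2.$$

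Indeed, the decoder that lists the $L-1$ nearest codewords errs only if the noise has norm at least $r_L(C)$. Conversely, take a smallest ball containing $L$ codewords. At each output within distance $\tau$ of its center, any decoder omits one of these codewords, and each is within distance $r_L(C)+\tau$ of the output. By Theorem 2, for $M\ge M_0$ the simplex is the only signal set with the best exponent.

### B. Comparison to other models

The effect of merging distinguishes three problems.

- *Defect-correcting designs.* The number of correctable defects is superadditive under merging, so symmetrization loses nothing [1].
- *Spherical codes.* Merging can reduce the radius. By (10), the nonlinear part of the change is quadratic in the deviation from symmetry, and for large $M$ the linear part dominates it.
- *Binary codes with $L=3$.* The radius of a triple is half its diameter, up to rounding [6]. This is a maximum of linear functions, so merging can lose at first order. In that problem asymmetric codes achieve the larger gap $M^{-2/3}$.

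### C. Open problems

We have not optimized $M_0$, and our results do not cover smaller codes. The following questions remain.

- What is the least size beyond which the simplex is optimal? For $L\ge3$ it lies between $2L$ and $(3L)^{75}$. Is it linear in $L$?
- What is the optimal radius in $\mathbb R^d$ when $d+1<M<2d$? For $d\ge L-1$, a union of $L-1$ mutually orthogonal simplices has $d+L-1$ points and squared radius strictly above $1-1/L$. Thus Rankin's bound $d+1$ for strictly obtuse codes does not carry over unchanged.

## Appendix

### A. Proof of Lemma 6

For $l=0,\dots,L$ we construct $l$ indices whose vectors $w_j$ are linearly independent, and a vector $z_l$ in their span with $\langle w_j,z_l\rangle=1$ for each chosen $j$. Start from $z_0=0$.

Suppose that $l<L$ indices have been chosen. Let $w_j'$ be the component of $w_j$ orthogonal to the span of the chosen vectors. The hypotheses give

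$$\mathbb E\big(1-\langle w_J,z_l\rangle\big)^2\le1+\sigma\|z_l\|^2,\qquad\mathbb E\|w_J'\|^2\ge\alpha-l\sigma>0.$$

Hence there is a $j$ with $w_j'\ne0$ and

$$\frac{(1-\langle w_j,z_l\rangle)^2}{\|w_j'\|^2}\le\frac{1+\sigma\|z_l\|^2}{\alpha-l\sigma}.$$

This index is new, because $w_j'\neq0$. Choose it and put

$$z_{l+1}=z_l+\frac{1-\langle w_j,z_l\rangle}{\|w_j'\|^2}\,w_j'.$$

The earlier equations are preserved and the new one holds. Since $w_j'\perp z_l$,

$$1+\sigma\|z_{l+1}\|^2\le\big(1+\sigma\|z_l\|^2\big)\frac{\alpha-(l-1)\sigma}{\alpha-l\sigma}.$$

The product over $l=0,\dots,L-1$ telescopes to $(\alpha+\sigma)/(\alpha-(L-1)\sigma)$. Therefore

$$\|z_L\|^2\le\frac L{\alpha-(L-1)\sigma}.$$

Every convex combination of the $L$ chosen vectors has inner product $1$ with $z_L$, so its norm is at least $1/\|z_L\|$. $\blacksquare$

### B. Proof of Lemma 9

Extend the notation $X(S)=\sum_{\{i,j\}\subseteq S}a_{ij}$ to sets of any size. Let $U$ be a uniformly random $(L+2)$-set, and let $(i,j)$ be a uniformly random pair of distinct elements of $U$. By inclusion–exclusion,

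$$a_{ij}=X(U)-X(U\setminus\{i\})-X(U\setminus\{j\})+X(U\setminus\{i,j\}).$$

Each pair in an $(L+1)$-set lies in $L-1$ of its $L+1$ subsets of size $L$. Each pair in $U$ lies in $\binom L2$ of its $\binom{L+2}2$ subsets of size $L$. Thus

$$X(U\setminus\{i\})=\frac1{L-1}\sum_{\substack{T\subset U\setminus\{i\}\\|T|=L}}X(T),\qquad X(U)=\binom L2^{-1}\sum_{\substack{T\subset U\\|T|=L}}X(T).$$

A uniformly random $L$-subset of $U$, or of $U\setminus\{i\}$, is a uniformly random $L$-subset of $[M]$. Taking absolute values and expectations gives

$$A\le\Big(\frac{(L+2)(L+1)}{L(L-1)}+2\,\frac{L+1}{L-1}+1\Big)\mathbb E|X(T)|\le13\,\mathbb E|X(T)|. \qquad\blacksquare$$

## References

[1] J. Tang, D. Wang, Y. Polyanskiy and G. Wornell, "Defect tolerance: fundamental limits and examples," arXiv:1610.02578.

[2] R. A. Rankin, "The closest packing of spherical caps in $n$ dimensions," *Proc. Glasgow Math. Assoc.*, vol. 2, 1955.

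[3] N. M. Blachman and L. Few, "Multiple packing of spherical caps," *Mathematika*, vol. 10, 1963.

[4] V. Blinovsky, "Bounds for codes in the case of list decoding of finite volume," *Probl. Inf. Transm.*, vol. 22, 1986.

[5] V. Blinovsky, "Multiple packing of the Euclidean sphere," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[6] N. Alon, B. Bukh and Y. Polyanskiy, "List-decodable zero-rate codes," *IEEE Trans. Inf. Theory*, vol. 65, 2019; arXiv:1710.10663.

[7] N. Resch, C. Yuan and Y. Zhang, "Tight bounds on list-decodable and list-recoverable zero-rate codes," arXiv:2309.01800.

[8] Y. Zhang and S. Vatedka, "Bounds for multiple packing and list-decoding error exponents," arXiv:2107.05161.

[9] D. A. Spielman and N. Srivastava, "An elementary proof of the restricted invertibility theorem," *Israel J. Math.*, vol. 190, 2012.

[10] D. H. Gottlieb, "A certain class of incidence matrices," *Proc. Amer. Math. Soc.*, vol. 17, 1966.
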